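\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,latexsym}
\numberwithin{equation}{section}

\def\E{{\bf E}}
\def\P{{\bf P}}
\def\bbr{{\mathbb R}}
\newcommand\e{\varepsilon}
\newcommand\wh{\widehat}
\newcommand\fdem{$\Box$}
\newcommand\pf{\noindent{\sl Proof.} }
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\begin{document}

\begin{frontmatter}

\title{Ruin Probabilities with Stochastic Volatility: Regular Variation without the Cram\'er Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper treats the ruin problem for an insurance company whose reserve is invested in an asset with stochastic volatility. The variance is a general positive recurrent one-dimensional diffusion, correlated with the price, and the business process is a L\'evy process.
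We prove that the ruin probability is a regularly varying function of the initial capital, whether or not the Cram\'er equation has a root. When the index is not zero we find its exact asymptotic.
For the Heston model we obtain three regimes separated by an explicit condition on the parameters: a pure power, a power with a logarithmic factor, and a power multiplied by $(\ln u)^{-5/6}\exp\{-c(\ln u)^{1/3}\}$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

When an insurance company invests its reserve in a risky asset, the probability of ruin ceases to be exponentially small in the initial capital $u$. For a geometric Brownian motion, or a geometric L\'evy process, it behaves as $Cu^{-\beta}$, where $\beta$ is the positive root of the Cram\'er equation $\E S_1^{-\beta}=1$, see \cite{FrKP}, \cite{Paulsen}, \cite{KP2020}. The general tool behind such results is the implicit renewal theorem \cite{Goldie}, which needs independent returns.

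Volatility clustering makes real returns dependent, and the theory has been extended to Markov environments. Volatility driven by a finite Markov chain is studied in \cite{EK}, \cite{KP2022}, and a general theorem on Pareto tails in a finite environment was recently proved in \cite{AB}. For Harris chains in discrete time Collamore \cite{Col} established the convergence of $u^\beta\Psi(u)$, where $\Psi$ is the ruin probability. He assumes that the function $\lim_t t^{-1}\ln \E S_t^{-\theta}$ has a positive root $\beta$ and remains finite beyond it; see also \cite{Roi}, \cite{Kor}. For semimartingale returns, bounds and logarithmic asymptotics are given in \cite{SV}. Diffusion volatility is also allowed in works where the claims are so heavy-tailed that they determine the answer, e.g., \cite{CP}.

To our knowledge, the exact asymptotic has remained unknown for the standard diffusion models of volatility when the financial risk dominates. The difficulty is that the Cram\'er root may not exist. In the Heston model \cite{Heston} the above limit can jump from a negative value to $+\infty$. Without a root, even for independent returns, exact results require one to postulate a regular tail of the discount factor, such as local subexponentiality after an exponential change of measure, see \cite{Kevei}.

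Here we show that for one-factor diffusion models no such hypothesis is needed. The ruin probability is regularly varying and, if the index is not zero, asymptotically proportional to the probability that the price ever falls to $1/u$. Both are equivalent to the Laplace transform of a spectral measure (Theorem \ref{main}). The index is zero exactly when a Kac--Krein condition fails (Proposition \ref{crit}). This happens for the lognormal and GARCH diffusion models, whatever is the expected return. For the Heston model we compute the spectral measure and find all the regimes (Theorem \ref{heston}).

The regularity comes from the reversibility of the variance, which makes the potential density of the log-price a mixture of exponentials. This property is in essence contained in the theory of L\'evy processes with completely monotone jumps due to Rogers \cite{Rogers} and Kwa\'snicki \cite{Kw}; we give a short direct proof adapted to our setting. The main work is to transfer it to the ruin probability without a renewal theorem. We do this by a ratio limit theorem and a telescoping sum over Poisson marks.

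\section{The model}
\label{model}

The price $S$ of the risky asset and its variance $V$ are given by
\begin{align}
dV_t&=b(V_t)dt+\sigma(V_t)dB_t, && V_0=v, \label{V}\\
dS_t&=S_t\big(a\,dt+\sqrt{V_t}\,(\rho\,dB_t+\bar\rho\,dW_t)\big), && S_0=1, \notag
\end{align}
where $B$ and $W$ are Wiener processes, $|\rho|<1$, and $\bar\rho:=\sqrt{1-\rho^2}$. The business activity is described by a L\'evy process $P$. The processes $(V,B)$, $W$, $P$ are independent. We write $\P_v$ and $\E_v$ to indicate the initial variance.

The state space $J$ of $V$ is $]0,\infty[$ or $[0,\infty[$. The coefficients $b$, $\sigma$ are continuous on $J$, $\sigma>0$ on $]0,\infty[$, and $\sqrt v/\sigma(v)$ extends to a function in $C^1(J)$. We suppose that (\ref{V}) has a non-exploding weak solution, unique in law, which is a regular positive recurrent diffusion on $J$ spending zero time at the origin. Its invariant law $m$ is assumed to satisfy
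\begin{equation}\label{growth}
\int v\,m(dv)<2a .
\end{equation}
This says that the price has a positive growth rate. These assumptions are in force throughout the paper.

The reserve solves the equation $dX_t=X_{t-}dS_t/S_t+dP_t$ with $X_0=u>0$. Thus
$$
X_t=e^{-\xi_t}(u-Y_t),\qquad \xi_t:=-\ln S_t,\qquad Y_t:=-\int_0^te^{\xi_s}dP_s .
$$
The ruin probability is $\Psi(u,v):=\P_v(X_t\le 0\hbox{ for some }t)$. With $Z:=\sup_t Y_t$ we have
\begin{equation}\label{PsiZ}
\P_v(Z>u)\le \Psi(u,v)\le \P_v(Z\ge u).
\end{equation}

\noindent{\bf Notations.} Put $A_t:=\int_0^tV_sds$. Then $\xi_t=A_t/2-at-M_t$, where $M$ is a continuous local martingale with $\langle M\rangle=A$. By the ergodic theorem and (\ref{growth}), $\xi_t\to-\infty$. Let
$$
T_w:=\inf\{t\colon V_t=w\},\qquad h(x,v):=\P_v\big(\sup\nolimits_t\xi_t\ge x\big),\qquad Y^*_t:=\sup\nolimits_{s\le t}|Y_s|,
$$
and $c_\theta(v):=\theta(\theta+1)v/2-a\theta$. By the It\^o formula,
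\begin{equation}\label{ito}
e^{\theta\xi_t}-\int_0^te^{\theta\xi_s}c_\theta(V_s)ds\quad\hbox{is a local martingale.}
\end{equation}
For a measure $N$ on $\bbr$ we put $\wh N(\theta):=\int e^{\theta x}N(dx)$. The letters $c$, $C$ denote positive constants which may change from line to line.

Let $\ell^w$, $w>0$, be the local times of $V$ with respect to $m$, and let
$$
U_{vw}(dx):=\E_v\int_0^\infty I_{\{\xi_t\in dx\}}d\ell^w_t ,\qquad U:=U_{11}.
$$
With this normalization, for every Borel $f\ge 0$,
\begin{equation}\label{occ}
\E_v\int_0^\infty f(\xi_t,V_t)dt=\iint f(x,w)U_{vw}(dx)m(dw).
\end{equation}
The exponent of the model is
$$
\beta:=\sup\{\theta>0\colon \wh U(\theta)<\infty\},\qquad \sup\emptyset:=0 .
$$
It is also the supremum of those $\theta>0$ for which $\int_0^\infty\E_1S_t^{-\theta}dt<\infty$, see the remark in Section \ref{secratio}. Proposition \ref{cm} shows that $\beta<\infty$ and that on $]0,\infty[$ the measure $U$ has the density
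$$
g(x)=\int_{[\beta,\infty[}e^{-sx}\mu(ds),
$$
where $\mu$ is a positive measure whose support contains $\beta$.

\begin{theo}\label{main}
Suppose that $P$ is not a non-decreasing process and $\E|P_1|^p<\infty$ for some $p>\beta$. Then for every $v>0$ the function $\Psi(\cdot,v)$ is regularly varying at infinity with index $-\beta$. More precisely:

$(i)$ If $\beta>0$, there are constants $K,K_0\in\,]0,\infty[$, not depending on $v$, such that, as $u\to\infty$,
$$
\Psi(u,v)\sim K\,\P_v\big(\inf\nolimits_tS_t\le 1/u\big)\sim K_0\,\varphi(v)\int_{[\beta,\infty[}u^{-s}\mu(ds).
$$
Here $\varphi(v):=\E_vS_{T_R}^{-\beta}/\E_1S_{T_R}^{-\beta}$ with any $R>v\vee 1$.

$(ii)$ If $\beta=0$, then $\Psi(\cdot,v)$ is slowly varying.
\end{theo}

In case $(i)$ the decay is a pure power if and only if $\mu$ has an atom at $\beta$. Taking $P_t=-t$ we obtain the tail of the perpetuity $\int_0^\infty S_t^{-1}dt$.

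In the Heston model $b(v)=\kappa(\bar v-v)$ and $\sigma(v)=\nu\sqrt v$ with $\kappa,\bar v,\nu>0$. Our assumptions reduce to $\bar v<2a$; the Feller condition is not required. Put
$$
\gamma:=\kappa\bar v/\nu,\qquad \delta:=2\kappa\bar v/\nu^2,\qquad D:=a^2-\gamma^2-\bar v(a-\rho\gamma),
$$
$$
\Delta(\theta):=(\kappa+\rho\nu\theta)^2-\nu^2\theta(\theta+1),\qquad \omega(\theta):=(a-\rho\gamma)\theta-\gamma^2/\bar v,
$$
and let $\theta_+$ be the positive root of $\Delta$.

\begin{theo}\label{heston}
In the Heston model
$$
\beta=\beta_0:=\frac{\gamma^2(2a/\bar v-1)}{a^2-2\rho a\gamma+\gamma^2}\quad\hbox{if } D<0,\qquad \beta=\theta_+\quad\hbox{if } D\ge 0 .
$$
If $P$ is as in Theorem \ref{main}, then for every $v>0$ there is $K(v)>0$ such that
$$
\Psi(u,v)\sim K(v)\,u^{-\beta}\times
\begin{cases}
1, & D<0,\\
(\ln u)^{-(1+\delta)/2}, & D=0,\\
(\ln u)^{-5/6}\exp\{-c_*(\ln u)^{1/3}\}, & D>0,
\end{cases}
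$$
where $c_*:=3\big(\pi^2\omega(\theta_+)^2/|\Delta'(\theta_+)|\big)^{1/3}$.
\end{theo}

The first line is the behavior predicted by the Cram\'er theory. The third one occurs for ordinary parameters. For example, if $\kappa=1.5$, $\bar v=0.04$, $\nu=1$, $\rho=-0.7$, then $D>0$ for all $a\ge 0.096$.

\section{Complete monotonicity of the potential density}

Let $H_{vw}$ be the law of $\xi_{T_w}$ under $\P_v$. Define $U^R_{vw}$ as $U_{vw}$, but with integration over $[0,T_R[$. By the strong Markov property,
\begin{equation}\label{markov}
U_{vw}=H_{vw}*U_{ww},\qquad U_{vw}=U^R_{vw}+H_{vR}*U_{Rw}.
\end{equation}
Under $\P_w$ the process $\xi$ taken at the inverse of $\ell^w$ is a L\'evy process $\Xi$ drifting to $-\infty$, and $U_{ww}$ is its potential measure. Hence
\begin{equation}\label{bounded}
\sup\nolimits_xU_{ww}([x,x+1])\le U_{ww}([-1,1])<\infty .
\end{equation}
For $R\ne w$ we have
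\begin{equation}\label{levy}
\wh U_{ww}(\theta)=\int_0^\infty\big(\E_we^{\theta\Xi_1}\big)^tdt,\quad
\wh U^R_{ww}(\theta)=\int_0^\infty\big(\E_we^{\theta\Xi_1}I_{\{\ell^w_{T_R}>1\}}\big)^tdt .
\end{equation}
Note that $\P_w(\ell^w_{T_R}\le 1)>0$, because $\ell^w_{T_R}$ is exponentially distributed.

Let $F\in C^2(J)$ be a primitive of $\rho\sqrt v/\sigma(v)$, and let $\epsilon_x$ be the unit mass at $x$.

\begin{prop}\label{cm}
Let $v,w,R>0$.

$(i)$ $U_{vw}=\epsilon_{2F(v)-2F(w)}*U_{wv}$, and the same relation holds for $U^R$.

$(ii)$ On $]0,\infty[$ the measure $U_{ww}$ has a density $g_w(x)=\int e^{-sx}\mu_w(ds)$, where $\mu_w\neq 0$ is a positive measure on $[0,\infty[$.

$(iii)$ The minimum of the support of $\mu_w$ equals $\beta$. If $\beta>0$, then
$$
\wh H_{vw}(\beta)\wh H_{wv}(\beta)\le 1,\qquad \E_we^{\beta\Xi_1}\le 1.
$$
\end{prop}

\pf Put $\eta_t:=\xi_t+F(V_t)-F(V_0)$. The It\^o formula gives
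$$
\eta_t=\int_0^tk_1(V_s)ds-\bar\rho\int_0^t\sqrt{V_s}\,dW_s,\qquad k_1(v):=v/2-a+bF'+\sigma^2F''/2 .
$$
With $k_2(v):=\bar\rho^2v/2$, we have for purely imaginary $\theta$
\begin{equation}\label{cond}
\E(e^{\theta\eta_t}\,|\,V)=\exp\int_0^t(\theta k_1+\theta^2k_2)(V_s)ds .
\end{equation}

Fix $\lambda>0$. We use standard facts on one-dimensional diffusions, see \cite{IM}, \cite{FOT}. The process $V$ is $m$-symmetric. Let $G_\lambda$ be its resolvent and $\mathcal H$ its complexified Dirichlet space, with the scalar product ${\mathcal E}_\lambda$. Put $e_w(v):=\E_v\int_0^\infty e^{-\lambda t}d\ell^w_t$. Then
$$
\langle G_\lambda f,f_1\rangle=\int f\bar f_1\,dm,\qquad \langle f_1,e_w\rangle=f_1(w),\qquad f\in L^2(m),\ f_1\in{\mathcal H}.
$$
Let $k_j^n$ be $k_j$ truncated at the levels $\pm n$. The operators $K_jf:=G_\lambda(k_j^nf)$ on $\mathcal H$ are bounded, real and self-adjoint, and $K_2\ge 0$. Put $T(\theta):=1-\theta K_1-\theta^2K_2$. For $\im\theta>0$,
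$$
\im\langle\theta^{-1}T(\theta)f,f\rangle\le \im(\theta^{-1})\|f\|^2 .
$$
Hence $T(\theta)$ is invertible, and $N_n(\theta):=\theta\langle T(\theta)^{-1}e_w,e_w\rangle$ is a Pick function, that is, a holomorphic function in the upper half-plane with $\im N_n\ge 0$.

For $\theta=i\tau$, $\tau>0$, consider the bounded function
$$
y_n(v):=\E_v\int_0^\infty e^{-\lambda t}\exp\Big\{\int_0^t(\theta k^n_1+\theta^2k^n_2)(V_s)ds\Big\}d\ell^w_t .
$$
By the Markov property $y_n=e_w+G_\lambda((\theta k_1^n+\theta^2k_2^n)y_n)$. Thus $y_n(v)=\langle T(\theta)^{-1}e_w,e_v\rangle$, which is symmetric in $v,w$. By (\ref{cond}) and dominated convergence, $y_n(v)\to\E_v\int_0^\infty e^{-\lambda t+\theta\eta_t}d\ell^w_t$. So the finite measure
$$
Q^\lambda_{vw}(dx):=\E_v\int_0^\infty e^{-\lambda t}I_{\{\eta_t\in dx\}}d\ell^w_t
$$
is symmetric in $v,w$. Letting $\lambda\downarrow0$ we get $(i)$ for $U$. Together with (\ref{markov}) this yields
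\begin{equation}\label{Nw}
U_{Rw}=N_{Rw}*U_{RR},\qquad N_{Rw}:=\epsilon_{2F(R)-2F(w)}*H_{wR}.
\end{equation}
Now $U^R_{vw}=U_{vw}-H_{vR}*N_{Rw}*U_{RR}$, and $(i)$ for $U^R$ follows.

Pick functions form a normal family. Therefore $\theta\wh Q^\lambda_{ww}(\theta)$, $\theta=i\tau$, is the restriction of a Pick function $N$. Let $\alpha\ge0$ be the linear coefficient and $\varrho$ the measure in its Nevanlinna representation. The quantity
$$
\tau^{-1}\im N(i\tau)=\alpha+\int\frac{\varrho(ds)}{s^2+\tau^2}
$$
is bounded by the mass of $Q^\lambda_{ww}$. Hence $\varrho(\{0\})=0$ and $\int s^{-2}\varrho(ds)<\infty$. Since $N(i\tau)\to0$ as $\tau\downarrow0$, we obtain
$$
\wh Q^\lambda_{ww}(i\tau)=\alpha+\int\frac{\varrho(ds)}{s(s-i\tau)} .
$$
The function $1/(s(s-i\tau))$ is the Fourier transform of $|s|^{-1}e^{-sx}I_{\{sx>0\}}$. Thus $Q^\lambda_{ww}$ has a completely monotone density on $]0,\infty[$. As $\lambda\downarrow 0$ these densities increase to a density of $U_{ww}$. The limit is finite by (\ref{bounded}) and monotonicity, so it is completely monotone. It is not zero because, given $V$, the variable $\Xi_t$ is non-degenerate Gaussian. The Bernstein theorem gives $(ii)$.

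Let $\beta_w$ be the minimum of the support of $\mu_w$. By (\ref{bounded}), $\wh U_{ww}(\theta)$ is finite for $0<\theta<\beta_w$; it is infinite for $\theta>\beta_w$. In particular, $\beta_1=\beta$. For $0<\theta<\beta_w$ and $v\ne w$, (\ref{markov}) gives
\begin{equation}\label{cycle}
\wh U_{ww}=\wh U^v_{ww}+\wh H_{wv}\wh H_{vw}\wh U_{ww},
\end{equation}
whence $\wh H_{wv}\wh H_{vw}<1$ at $\theta$. By $(i)$,
$$
\wh H_{wv}\wh U_{vv}=e^{2\theta(F(w)-F(v))}\wh H_{vw}\wh U_{ww}<\infty .
$$
So $\beta_v\ge\beta_w$, and all these numbers coincide. Also $\E_we^{\theta\Xi_1}<1$ by (\ref{levy}). The Fatou lemma, as $\theta\uparrow\beta$, completes the proof. \fdem

\smallskip
By $(ii)$ and $(iii)$, the function $-g'/g$ decreases to $\beta$. Hence
\begin{equation}\label{g1}
\lim_{x\to\infty}\frac{g(x+z)}{g(x)}=e^{-\beta z},\qquad g(x+z)\le e^{-\beta z}g(x)\quad\hbox{for } z\ge0,
\end{equation}
the limit being locally uniform in $z\in\bbr$. For $\theta>\beta$ we have $e^{-\theta x}=o(g(x))$, and $g(y)\le Ce^{\theta(x-y)}g(x)$ when $1\le y\le x$. Consequently, if a bounded function $f$ on $\bbr$ is $O(g)$ at $+\infty$, then
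\begin{equation}\label{g2}
|f(x-z)|\le C(1+e^{\theta z})g(x),\qquad x\ge1,\ z\in\bbr .
\end{equation}
The same statements hold for every $g_w$.

\section{Occupation times and stochastic integrals}

\begin{lemm}\label{strip}
$\displaystyle\sup_{v\in J,\,z\in\bbr}\E_v\int_0^\infty(1+V_t)I_{\{\xi_t\in[z,z+1]\}}dt<\infty$.
\end{lemm}

\pf For $v=4a$ this follows from (\ref{occ}), (\ref{Nw}), (\ref{bounded}) and (\ref{growth}). It remains to bound the integral up to $T_{4a}$. The function $f(x):=\tanh((x-z)/8)$ satisfies $|f''|\le f'/4$, and $f'\ge c$ on $[z,z+1]$. The bounded process $f(\xi)$ has the drift $(V/2-a)f'+Vf''/2$. This is at least $Vf'/8$ when $V\ge4a$, and at most $-3af'/8$ when $V\le a$. The It\^o formula gives a uniform bound up to $T_{4a}$ if $v>4a$, and up to $T_a$ if $v<a$. For $v\in[a,4a]$ we use $\E_vT_{4a}\le\E_aT_{4a}<\infty$. \fdem

\smallskip
We write $(H\cdot P)^*:=\sup_t|\int_0^tH_sdP_s|$.

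\begin{lemm}\label{integr}
Let $\E|P_1|^p<\infty$, where $p>0$, and let $\e>0$. There is a constant $C$ such that the following holds for every predictable $H$ with $(H,\xi,V)$ independent of $P$.

$(i)$ If $|H|\le1$, then $\P_v((H\cdot P)^*>\e)\le C\,\E_v\int_0^\infty I_{\{H_t\ne0\}}dt$.

$(ii)$ If $|H|\le e^{\xi-x}I_{\{\xi<x-k\}}$ for some $x\in\bbr$ and an integer $k\ge1$, then
$$
\P_v((H\cdot P)^*>\e)\le C\sum_{j\ge k}j^{2p}e^{-pj}h(x-j-1,v).
$$
\end{lemm}

\pf Split $P$ into a drift, a martingale with bounded jumps, and a compound Poisson process. Let $f$ be deterministic, $|f|\le1$, and let $L$ be the Lebesgue measure of $\{f\ne0\}$. The first of the three integrals of $f$ is at most $CL$. The supremum of the second has $q$-th moment at most $C(L+L^{q/2})$ for each $q\ge2$, by the Kunita inequality. The third is bounded by a sum of a Poisson number, with mean $CL$, of i.i.d.\ variables having a finite $p$-th moment. Thus
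$$
\P((f\cdot P)^*>\e)\le CL,\qquad \E((f\cdot P)^*)^p\le C(1+L)^{p+1}.
$$
Conditioning on $H$ gives $(i)$.

For $(ii)$, let $L_j$ be the time spent by $\xi$ in $[x-j-1,x-j[$, and let $H^j$ be the restriction of $H$ to these instants. By Lemma \ref{strip} and the Markov property, $\E_wL_j^n\le n!\,C^n$ for all $w,x,j,n$. Applying the strong Markov property at the first time when $\xi\ge x-j-1$, we get
$$
\E_v((H^j\cdot P)^*)^p\le Ce^{-pj}\E_v(1+L_j)^{p+1}I_{\{L_j>0\}}\le Ce^{-pj}h(x-j-1,v).
$$
It remains to use the Chebyshev inequality at the levels $\e/(2j^2)$ and to sum over $j$. \fdem

\smallskip
Put $\tau_x:=\inf\{t\colon V_t=1,\ \xi_t\in[x,x+1]\}$. By the strong Markov property, $U([x,x+1])\le\P_1(\tau_x<\infty)U([-1,1])$. Hence
\begin{equation}\label{taux}
\P_1(\tau_x<\infty)\ge c\,g(x+1),\qquad x>0 .
\end{equation}

\begin{lemm}\label{pos}
If $P$ is not non-decreasing, then $\P_1(Z>u)>0$ for all $u$.
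\end{lemm}

\pf Choose $t>1$ with $\P(P_t<P_1)>0$. Let $f=1$ on $[0,1]$ and $f=n$ on $]1,t]$. For large $n$ we have $\P(-\int_0^tf\,dP>u)>0$. The integral is continuous in probability under bounded a.e.\ convergence of $f$. So the inequality holds for some continuous $f>0$ with $f(0)=1$, and then for all functions in a uniform neighborhood of it. Given $(V,B)$, the process $\xi$ is a continuous function plus a Wiener process with a strictly increasing continuous clock. Therefore $e^\xi$ lies in this neighborhood with positive probability. \fdem

\section{Zero exponent case: slow variation}

We begin with a lower bound. Its proof, a repetition of one unfavorable block, follows the argument used for geometric Brownian motion in \cite{KPu}, Section 4.

\begin{lemm}\label{lower}
If $\beta=0$ and $P$ is not non-decreasing, then $\Psi(u,v)=u^{-o(1)}$.
\end{lemm}

\pf Fix $\e>0$. By (\ref{g1}) and (\ref{taux}) there are $y\ge1$ and $N$ such that $\P_1(\tau_y<\infty,\,|Y_{\tau_y}|\le N)\ge e^{-\e y}$. On this event $X_{\tau_y}\le e^{-y}(u+N)$. Hence
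$$
\Psi(u,1)\ge e^{-\e y}\,\Psi(e^{-y}(u+N),1).
$$
After $\lceil y^{-1}\ln u\rceil$ iterations the capital is at most $1+N$. By Lemma \ref{pos}, $\Psi(u,1)\ge cu^{-\e}$ for $u\ge1$. For an arbitrary $v$ choose $N'$ such that $\P_v(S_{T_1}\vee|Y_{T_1}|\le N')\ge1/2$. Then $2\Psi(u,v)\ge\Psi(N'(u+N'),1)$. \fdem

\medskip
\noindent{\sl Proof of Theorem \ref{main}$(ii)$.} Fix $\lambda>1$ and put $l:=\ln(2\lambda)$, $x:=\ln u$,
$$
\tau:=\inf\{t\colon A_t=x/2\},\qquad \tilde\xi_t:=\xi_t+2lA_{t\wedge\tau}/x .
$$
Define $\tilde Y$ and $\tilde Z$ with $\tilde\xi$ in place of $\xi$. After $\tau$ the increments of $\tilde Y$ are those of $Y$ multiplied by $2\lambda$. Therefore
$$
\tilde Z\ge2\lambda(Z-Y^*_\tau)-\tilde Y^*_\tau .
$$
The exponential martingale inequality gives $\P_v(\sup_{t\le\tau}\xi_t>x/2)\le e^{-x/16}$. Since $\tilde\xi\le\xi+l$, Lemma \ref{integr}$(ii)$ with $h\le1$ shows that $\P_v(Y^*_\tau\vee\tilde Y^*_\tau>u/4)=O(u^{-r})$ for some $r>0$. It follows that
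$$
\P_v(Z>u)\le\P_v(\tilde Z>\lambda u)+O(u^{-r}).
$$

Given $(V,B)$, the process $\tilde\xi$ is obtained from $\xi$ by a deterministic shift of $W$. The square of the Cameron--Martin norm of this shift is $2l^2/(\bar\rho^2x)$. By the Cameron--Martin formula and the H\"older inequality, for every $q>1$,
$$
\P_v(\tilde Z>\lambda u)\le\P_v(Z>\lambda u)^{1-1/q}\exp\{(q-1)l^2/(\bar\rho^2x)\}.
$$
Take $q=\e x$. By Lemma \ref{lower} and (\ref{PsiZ}), $\ln\P_v(Z>\lambda u)=o(x)$. Thus
$$
\limsup_{u\to\infty}\frac{\P_v(Z>u)}{\P_v(Z>\lambda u)}\le e^{\e l^2/\bar\rho^2}.
$$
Since $\e>0$ is arbitrary, the ratio tends to one. By (\ref{PsiZ}) the same is true for $\Psi$. \fdem

\smallskip
Whether this case occurs depends on the variance process only. Let $s$ be a scale function of $V$ with $s(1)=0$.

\begin{prop}\label{crit}
$\beta>0$ if and only if $\ \sup_{v>1}s(v)\int_v^\infty w\,m(dw)<\infty$.
\end{prop}

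\pf We use the Kac--Krein criterion in the form given in \cite{LLS}. For a positive recurrent diffusion with scale $s$ and speed measure $m_1$, the hitting time of $r$ from $v>r$ has a finite exponential moment if and only if $\sup_{y>r}(s(y)-s(r))m_1(]y,\infty[)<\infty$. Apply this to $V$ run with the clock $A$, whose speed measure is proportional to $w\,m(dw)$. For any $v>r>0$, our condition then says that $\E_ve^{\e A_{T_r}}<\infty$ for some $\e>0$.

Let $0<\theta<\beta\wedge(1/2)$, $v>4a$ and $T:=T_{4a}$. Then $\xi_T\ge A_T/4-M_T$. For $\e:=\theta/8-\theta^2/4$ the Cauchy--Schwarz inequality gives
$$
(\E_ve^{\e A_T})^2\le\E_ve^{\theta\xi_T}\,\E_ve^{\theta M_T-\theta^2A_T/2}<\infty .
$$

Conversely, suppose that the condition holds. Let $r:=a/2$ and $0<\theta\le1/2$. Since $c_{2\theta}(v)\le2\theta v$, the same inequality gives $\wh H_{ar}(\theta)^2\le\E_ae^{2\theta A_{T_r}}$, which is finite for small $\theta$. On $[0,a]$ we have $c_\theta\le0$, so under $\P_r$ the process $e^{\theta\xi}$ stopped at $T_a$ is a supermartingale. Hence $\wh H_{ra}(\theta)\le1$ and, by (\ref{levy}), $\wh U^a_{rr}(\theta)<\infty$. The random walk with the step law $H_{ra}*H_{ar}$ tends to $-\infty$, and its step has an exponential moment. Therefore $\wh H_{ra}\wh H_{ar}<1$ for small $\theta>0$, and
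$\wh U_{rr}=\wh U^a_{rr}\sum_{n\ge0}(\wh H_{ra}\wh H_{ar})^n<\infty$. \fdem

\smallskip
\noindent{\sl Remark.} For the GARCH diffusion $dV=\kappa(\bar v-V)dt+\nu VdB$ the product in Proposition \ref{crit} is of order $v$. If $\ln V$ is an Ornstein--Uhlenbeck process, it is of order $v/\ln^2v$. In both models $\Psi(2u,v)/\Psi(u,v)\to1$.

\section{Ratio limit theorem}
\label{secratio}

In this section and the next one $\beta>0$. We show first that, as long as the variance stays bounded, $\xi$ has exponential moments of an order strictly larger than $\beta$.

\begin{lemm}\label{gap}
For every $R>0$ there is $\theta>\beta$ such that
$$
\sup_{v\le R}\E_v\int_0^{T_R}e^{\theta\xi_t}dt<\infty,\quad
\sup_{v\le R}\wh H_{vR}(\theta)<\infty,\quad
\int_0^R\wh N_{Rw}(\theta)m(dw)<\infty .
$$
\end{lemm}

\pf Put $Q_\theta(v):=\E_v\int_0^{T_R}e^{\theta\xi_t}dt$. We first bound $Q_\beta$. Choose $r\in\,]0,R[$ with $c_\beta\le-a\beta/2$ on $[0,r]$. For $w\in[r,R]$,
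$$
\wh H_{rw}(\beta)\ge\E_r\inf\nolimits_{t\le T_R}e^{\beta\xi_t}=:c_0>0 .
$$
Proposition \ref{cm}$(iii)$ gives $\wh H_{wr}(\beta)\le1/c_0$ and, together with (\ref{levy}), $\wh U^R_{rr}(\beta)<\infty$. By Proposition \ref{cm}$(i)$,
$$
\wh U^R_{rw}(\beta)\le e^{2\beta(F(r)-F(w))}\wh H_{wr}(\beta)\wh U^R_{rr}(\beta)\le C,\qquad w\in[r,R].
$$
Thus $\E_r\int_0^{T_R}e^{\beta\xi_t}I_{\{V_t\ge r\}}dt<\infty$. From (\ref{ito}), after localization,
$$
\frac{a\beta}2\,\E_r\int_0^{T_R}e^{\beta\xi_t}I_{\{V_t<r\}}dt\le1+C\,\E_r\int_0^{T_R}e^{\beta\xi_t}I_{\{V_t\ge r\}}dt .
$$
So $Q_\beta(r)<\infty$. For $v\in[r,R]$ we have $Q_\beta(r)\ge c_0Q_\beta(v)$. For $v<r$, (\ref{ito}) up to $T_r$ gives $Q_\beta(v)\le2/(a\beta)+Q_\beta(r)$. Hence $Q_\beta$ is bounded on $J\cap[0,R]$.

Put $q_t(\theta):=\sup_{v\le R}\E_ve^{\theta\xi_t}I_{\{t<T_R\}}$. This function is submultiplicative in $t$ and log-convex in $\theta$. It is locally bounded, because $c_\theta$ is bounded on $[0,R]$. By (\ref{ito}) and the bound on $Q_\beta$, we have $C_1:=\sup_tq_t(\beta)<\infty$. Applying the Markov property at time $s$ and integrating over $s\in[0,t]$, we get $tq_t(\beta)\le C_1\sup Q_\beta$. So $q_{t_0}(\beta)<1$ for some $t_0$, and by continuity $q_{t_0}(\theta)<1$ for some $\theta>\beta$. Then $q_t(\theta)$ decays exponentially, which proves the first bound. The second follows from it by (\ref{ito}).

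The function $w\mapsto\wh N_{Rw}(\theta)$ is therefore bounded on $[r,R]$. For $w<r$,
$$
\wh N_{Rw}=e^{2\theta(F(R)-F(w))}\wh H_{wr}\wh H_{rR},\qquad
\wh U^R_{rw}=e^{2\theta(F(r)-F(w))}\wh H_{wr}\wh U^R_{rr}.
$$
Thus $\wh N_{Rw}(\theta)\le C\wh U^R_{rw}(\theta)$. The $m$-integral of $\wh U^R_{rw}(\theta)$ equals $Q_\theta(r)<\infty$. \fdem

\begin{prop}\label{ratio}
Let $f$ be a bounded Borel function on $\bbr\times J$ vanishing outside a bounded set. There is a number $G(f)$ such that for all $v>0$
$$
\lim_{x\to\infty}\frac1{g(x)}\E_v\int_0^\infty f(\xi_t-x,V_t)dt=\varphi(v)G(f).
$$
\end{prop}

\pf Take any $R>v\vee1$ such that $f(\cdot,w)=0$ for $w\ge R$, and take $\theta$ from Lemma \ref{gap}. The integral up to $T_R$ has expectation $O(e^{-\theta x})=o(g_R(x))$. By (\ref{occ}), (\ref{markov}) and (\ref{Nw}), the expectation of the rest is
$$
\int_0^Rm(dw)\int(H_{vR}*N_{Rw})(dz)\int f(y+z-x,w)U_{RR}(dy).
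$$
By (\ref{g1}), the inner integral divided by $g_R(x)$ tends to $e^{\beta z}\int f(y,w)e^{-\beta y}dy$. By (\ref{bounded}) and (\ref{g2}) this ratio is dominated by $C(1+e^{\theta z})$, which is integrable by Lemma \ref{gap}. So the limit with $g_R$ in place of $g$ exists and equals
$$
\wh H_{vR}(\beta)\int_0^R\wh N_{Rw}(\beta)\int f(y,w)e^{-\beta y}dy\,m(dw).
$$
The same computation applied to the identity $U=U^R_{11}+H_{1R}*N_{R1}*U_{RR}$ shows that $g/g_R$ has a finite positive limit. Here $\wh U^R_{11}(\theta)<\infty$: otherwise, by Proposition \ref{cm}$(i)$, $\wh U^R_{1w}(\theta)$ would be infinite for all $w<1$, contrary to Lemma \ref{gap}. Since $\wh H_{vR}(\beta)=\varphi(v)\wh H_{1R}(\beta)$, the result follows, with $G(f)$ the limit for $v=1$. \fdem

\smallskip
For $0<R'<R$ and $\e>0$ we have
\begin{equation}\label{stay}
\lim_{t\downarrow0}\ \inf_{w\le R'}\P_w\big(T_R>t,\ \sup\nolimits_{s\le t}|\xi_s|<\e\big)=1 .
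\end{equation}
Indeed, $\P_w(T_R\le t)\le\P_{R'}(T_R\le t)$, and the coefficients of $\xi$ are bounded before $T_R$.

\begin{coro}\label{upper}
For every $v>0$, $h(x,v)=O(g(x))$ as $x\to\infty$.
\end{coro}

\pf We have $c_{-1/2}\le0$ on $[4a,\infty[$. So for $w\ge4a$ the process $e^{-\xi/2}$ stopped at $T_{4a}$ is a $\P_w$-supermartingale, and $\P_w(\xi_{T_{4a}}\le-2)\le e^{-1}$. Together with (\ref{stay}) this shows that the mean time spent in $\{\xi\ge-3,\,V\le5a\}$ is at least some $c>0$, for every initial variance. By the strong Markov property,
$$
c\,h(x,v)\le\E_v\int_0^\infty I_{\{\xi_t\ge x-3,\,V_t\le5a\}}dt\le C\sum_{j\ge0}g(x+j)\le Cg(x)
$$
for large $x$, where we used Proposition \ref{ratio} and (\ref{g1}). \fdem

\smallskip
\noindent{\sl Remark.} Corollary \ref{upper} and Lemma \ref{strip} show that $\int_0^\infty\E_1S_t^{-\theta}dt<\infty$ for $0<\theta<\beta$. For $\theta>\beta$ this integral diverges, by (\ref{occ}) and (\ref{markov}).

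\section{Positive exponent case: from the potential to the ruin probability}

Fix an integer $k\ge1$ and numbers $R,n>0$. Take a Poisson process of intensity $n$ independent of everything else. Call its jump instant $t$ a {\sl mark} if $|\xi_t-x|\le k$ and $V_t\le R$. By Lemma \ref{strip} the number of marks has a finite mean. Let $\zeta_1<\zeta_2<\dots$ be the marks, with $\zeta_i:=\infty$ if there are fewer than $i$ of them, and put $\zeta:=\zeta_1$. For a bounded Borel function $f$ let
$$
\Pi_xf(v):=\E_vf(\xi_\zeta-x,V_\zeta)I_{\{\zeta<\infty\}} .
$$

\begin{lemm}\label{marks}
As $x\to\infty$, the ratio $\Pi_xf(v)/(\varphi(v)g(x))$ has a finite limit which does not depend on $v$.
\end{lemm}

\pf Put $f_i:=f(\xi_{\zeta_i}-x,V_{\zeta_i})I_{\{\zeta_i<\infty\}}$. Then $f_1=\sum_i(f_i-f_{i+1})$. Given the past at $\zeta_i<\infty$, with $(\xi_{\zeta_i}-x,V_{\zeta_i})=(z,w)$, the mean of $f_{i+1}$ is $\Pi_{-z}f(w)$. Therefore
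$$
\Pi_xf(v)=n\,\E_v\int_0^\infty\tilde f(\xi_t-x,V_t)dt,
$$
where $\tilde f(z,w):=(f(z,w)-\Pi_{-z}f(w))I_{\{|z|\le k,\,w\le R\}}$. This function does not depend on $x$, and Proposition \ref{ratio} applies. \fdem

\smallskip
The next lemma says that the business done before the first mark can be neglected.

\begin{lemm}\label{before}
Let $\E|P_1|^p<\infty$, $p>\beta$, and let $v,\e>0$. There are finite $r_k$ and $C_k$, not depending on $R$ and $n$, such that $r_k\to0$ and
$$
\limsup_{x\to\infty}\frac{\P_v(Y^*_\zeta>\e e^x)}{g(x)}\le r_k+C_k\Big(\frac1n+\frac1R\Big).
$$
\end{lemm}

\pf Split the integral $Y$ according to the position of $\xi-x$ relative to $[-k,k]$.

The upper part vanishes outside an event of probability at most $h(x+k,v)\le Ce^{-\beta k}g(x)$.

For the lower part fix $\theta\in\,]\beta,p[$. By Lemma \ref{integr}$(ii)$, Corollary \ref{upper} and (\ref{g2}), the supremum of its modulus exceeds $\e e^x/2$ with probability at most $Cg(x)\sum_{j\ge k}j^{2p}e^{-(p-\theta)j}$.

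For the middle part apply the strong Markov property when $\xi$ reaches $x-k$. The mean time then spent before $\zeta$ in $\{|\xi-x|\le k,\,V\le R\}$ is at most $1/n$. The mean time in $\{|\xi-x|\le k,\,V>R\}$ is at most $Ck/R$, by Lemma \ref{strip}. Use Lemma \ref{integr}$(i)$ with $H_t=e^{\xi_t-x-k}I_{\{|\xi_t-x|\le k,\,t\le\zeta\}}$ and the level $\e e^{-k}/2$. It gives the bound $C_k(1/n+1/R)h(x-k,v)$, and Corollary \ref{upper} completes the proof. \fdem

\medskip
\noindent{\sl Proof of Theorem \ref{main}$(i)$.} {\sl Existence of the limit.} On $\{\zeta=\infty\}$ we have $Z\le Y^*_\zeta$. On $\{\zeta<\infty\}$,
$$
Z=\max\big(\sup\nolimits_{t\le\zeta}Y_t,\ Y_\zeta+e^{\xi_\zeta}Z'\big),
$$
where, given the past, $Z'\ge0$ has the law of $Z$ under $\P_{V_\zeta}$. In particular, $|Z-e^{\xi_\zeta}Z'|\le Y^*_\zeta$. With $f(z,w):=\P_w(e^zZ>1)$ and $\e\in\,]0,1[$ we obtain
\begin{align*}
\P_v(Z>(1+\e)e^x)&\le\Pi_xf(v)+\P_v(Y^*_\zeta>\e e^x),\\
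\P_v(Z>(1-\e)e^x)&\ge\Pi_xf(v)-\P_v(Y^*_\zeta>\e e^x).
\end{align*}
Let $\overline L(v)$ and $\underline L(v)$ be the upper and lower limits of $\P_v(Z>e^x)/(\varphi(v)g(x))$. Given $v,v'>0$, choose $k$ large and then $R$, $n$ large. Lemmas \ref{marks}, \ref{before} and (\ref{g1}) provide a finite number $L$ such that
$$
(1+\e)^{-\beta}\,\overline L(v)-\e\le L\le(1-\e)^{-\beta}\underline L(v')+\e .
$$
Hence $\overline L(v)<\infty$ and $\overline L(v)\le\underline L(v')$. So the limit exists and is a constant $K_0<\infty$. By (\ref{PsiZ}) and (\ref{g1}), $\Psi(e^x,v)/g(x)\to K_0\varphi(v)$.

\smallskip
{\sl Positivity of the limit.} The above argument applies to $-P$ as well. Therefore $\limsup_x\P_1(Y^*_\infty>Ne^x)/g(x)\le CN^{-\beta}$. By (\ref{taux}) there is $N$ such that
$$
\P_1(\tau_x<\infty,\ |Y_{\tau_x}|\le Ne^x)\ge c\,g(x)
$$
for large $x$. The strong Markov property gives $\P_1(Z>e^x)\ge c\,g(x)\P_1(Z>N+1)$. By Lemma \ref{pos}, $K_0>0$.

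\smallskip
{\sl The minimum of the price.} Fix $k$ and $\e\in\,]0,1/4[$. We claim that there is $R'\ge4a$ such that, for every $w>R'$,
\begin{equation}\label{dich}
\P_w\big(\sup\nolimits_t\xi_t>k\ \hbox{ or }\ \sup\nolimits_{t\le T_{R'}}|\xi_t|<\e\big)\ge1-\e/2 .
\end{equation}
The increments of $A$ during the passages of $V$ from $j+1$ to $j$, $j\ge1$, are independent. By the zero-one law, a series of independent variables with these laws either converges a.s.\ or diverges a.s.

If it converges, then $A_{T_{R'}}\to0$ in $\P_w$-probability as $R'\to\infty$, uniformly in $w>R'$. The claim follows because $|\xi|\le A/2+|M|$ before $T_{R'}$.

If it diverges, then $A_{T_{4a}}\to\infty$ in $\P_w$-probability as $w\to\infty$. Before $T_{4a}$ we have $\xi\ge A/4-M$. Stopping when $A$ reaches $N>4k$, we get
$$
\P_w(\sup\nolimits_t\xi_t\le k)\le\P_w(A_{T_{4a}}<N)+N/(N/4-k)^2,
$$
and (\ref{dich}) follows again.

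Put $R:=R'+1$. By (\ref{dich}) and (\ref{stay}) we can choose $n$ with the following property. After $\xi$ reaches $x+2\e$, whatever is the variance at this instant, with conditional probability at least $1-\e$ either $\xi$ exceeds $x+k$ or there is a mark at which $\xi\ge x$. In the latter case $\zeta<\infty$ and $\sup_{t\ge\zeta}\xi_t\ge x$. Hence, for $f(z,w):=h(-z,w)$,
$$
(1-\e)h(x+2\e,v)-h(x+k,v)\le\Pi_xf(v)\le h(x,v).
$$
Recall that $h(x+k,v)\le Ce^{-\beta k}g(x)$. Using Lemma \ref{marks} as before, and letting $k\to\infty$, $\e\to0$, we see that $h(x,v)/(\varphi(v)g(x))$ converges to a finite constant not depending on $v$. It is positive by (\ref{taux}). Since $h(\ln u,v)=\P_v(\inf_tS_t\le1/u)$, the theorem is proven. \fdem

\section{The Heston model: from ODE to the spectral measure}

By Theorem \ref{main} it remains to find the asymptotic of $g$. Put
$$
d(\theta):=\sqrt{\Delta(\theta)},\qquad \Lambda(\theta):=-\omega(\theta)-\delta d(\theta)/2 .
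$$
On $[0,\theta_+]$ the function $\Lambda$ is the well-known limiting cumulant generating function of $\xi$, see \cite{KR}. It is strictly convex, $\Lambda(0)=0$, and $\Lambda'(0)=\bar v/2-a<0$. With $c_1:=a^2-2\rho a\gamma+\gamma^2>0$, a direct calculation gives
$$
\delta^2\Delta(\theta)/4-\omega(\theta)^2=c_1\theta(\beta_0-\theta),\qquad \omega(\beta_0)=\gamma^2D/(\bar vc_1).
$$
If $D=0$, then $\beta_0=\theta_+$ and $\omega(\theta_+)=0$. If $D\ne0$, then $\beta_0<\theta_+$ and $\omega$ has no zero on $[\beta_0,\theta_+]$. So $\omega(\theta_+)=-\Lambda(\theta_+)$ always has the sign of $D$. For $D<0$ the number $\beta_0$ is the positive root of $\Lambda$, and it is simple. For $D\ge0$ we have $\Lambda<0$ on $]0,\theta_+[$.

Let $\theta\in\,]0,\theta_+[$ be such that $\Lambda(\theta)<0$, and let $\psi:=(\kappa+\rho\nu\theta-d)/\nu^2$. By the It\^o formula, $\exp\{\theta\xi_t+\psi(V_t-V_0)-\Lambda t\}$ is a stochastic exponential. The corresponding Girsanov transformation changes the drift of $V$ to $\kappa\bar v-d\cdot V$. The new equation has a unique non-exploding solution, so the exponential is a martingale. Since $V=1$ on the support of $d\ell^1$, we get
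$$
\wh U(\theta)=\tilde\E_1\int_0^\infty e^{\Lambda t}d\ell^1_t ,
$$
where $\tilde\E$ refers to the new drift. This is a resolvent density on the diagonal. Put
$$
\lambda:=2d/\nu^2,\qquad \alpha:=-\Lambda/d=\delta/2+\omega/d .
$$
In the variable $\lambda v$ the resolvent equation is the Kummer equation. Its increasing and decreasing solutions are ${\sf M}(\alpha,\delta,\lambda v)$ and ${\sf U}(\alpha,\delta,\lambda v)$; for the properties of these functions see \cite{DLMF}, Ch.~13. The functions
$$
f_1(v):=e^{-\lambda v/2}{\sf M}(\alpha,\delta,\lambda v),\qquad f_2(v):=e^{-\lambda v/2}{\sf U}(\alpha,\delta,\lambda v)
$$
solve the equation
\begin{equation}\label{ode}
vf''+\delta f'=(2\omega/\nu^2+\Delta v/\nu^4)f .
\end{equation}
Their Wronskian at $v=1$ is ${\mathcal W}:=(f_1'f_2-f_1f_2')(1)=\lambda^{1-\delta}\Gamma(\delta)/\Gamma(\alpha)$. The usual formula for the Green function yields
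\begin{equation}\label{Uhat}
\wh U(\theta)=C_0\,\frac{f_1(1)f_2(1)}{\mathcal W}=C_0\,\frac{\Gamma(\alpha)}{\Gamma(\delta)}\,\lambda^{\delta-1}f_1(1)f_2(1),
\end{equation}
where $C_0>0$ does not depend on $\theta$.

The function $f_1$ is the power series solution of (\ref{ode}) with $f_1(0)=1$. Hence $f_1(1)$ is entire in $\theta$ and real for real $\theta$. If $D\ge0$, the coefficients of the series are non-negative at $\theta=\theta_+$, so that $f_1(1)\ge1$ there.

\begin{lemm}\label{density}
Let $D\ge0$. Then $\mu$ is concentrated on $]\theta_+,\infty[$ and has the density
$$
\mu'(s)=C\,f_1(1)^2\,y^{\delta-1}\,|\Gamma(\delta/2+i\omega/y)|^2\,e^{-\pi\omega/y},
$$
where $y:=\sqrt{-\Delta(s)}$, and $\omega$, $f_1$ are taken at $\theta=s$.
\end{lemm}

\pf By (\ref{Uhat}), $\beta\ge\theta_+$. For $0<\re\theta<\theta_+$,
\begin{equation}\label{stieltjes}
\wh U(\theta)=\int_{]-\infty,0]}e^{\theta x}U(dx)+\int\frac{\mu(ds)}{s-\theta}.
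\end{equation}
As $\theta\uparrow\theta_+$, eventually $\alpha\ge\delta/4$. Therefore
$$
\Gamma(\alpha){\sf U}(\alpha,\delta,\lambda)=\int_0^\infty e^{-\lambda t}\Big(\frac t{1+t}\Big)^{\alpha-1}(1+t)^{\delta-2}dt=o(\lambda^{-\delta}).
$$
So $\wh U(\theta)=o((\theta_+-\theta)^{-1/2})$, and $\mu$ has no atom at $\theta_+$.

For non-real $\theta$ the concave quadratic $\Delta$ takes no value in $]-\infty,0]$. Thus $d$ continues to the open first quadrant with $\re d>0$, and the right-hand sides of (\ref{Uhat}) and (\ref{stieltjes}) coincide there. As $\theta\to s>\theta_+$ from above,
$$
d\to-iy,\qquad \lambda\to-i|\lambda|,\qquad \alpha\to\delta/2+i\omega/y,
$$
where now $|\lambda|=2y/\nu^2$. So (\ref{Uhat}) extends continuously to $]\theta_+,\infty[$. The first term in (\ref{stieltjes}) is holomorphic for $\re\theta>0$ and real on the real axis. By the Stieltjes inversion formula, and because $f_1$ is real,
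$$
\pi\mu'(s)=\im\wh U(s+i0)=C_0f_1(1)^2\,\im(f_2'\bar f_2)(1)/|{\mathcal W}|^2 .
$$
Equation (\ref{ode}) has real coefficients, so $v^\delta\im(f_2'\bar f_2)$ is constant in $v$. We evaluate it at infinity by the relation ${\sf U}(\alpha,\delta,z)\sim z^{-\alpha}$, which may be differentiated. This gives
$$
v^\delta\im(f_2'\bar f_2)=(1/2)|\lambda|^{1-\delta}e^{-\pi\omega/y}.
$$
Substituting the value of $\mathcal W$ we get the result. \fdem

\section{Asymptotic analysis in the Heston model}

\noindent{\sl Proof of Theorem \ref{heston}.} Let $D<0$. At $\theta=\beta_0$ the function $\alpha$ has a simple zero, $\lambda>0$, and ${\sf M}(0,\delta,\cdot)={\sf U}(0,\delta,\cdot)=1$. By (\ref{Uhat}), $\wh U(\theta)\sim C/(\beta_0-\theta)$ as $\theta\uparrow\beta_0$. Hence $\beta=\beta_0$. The representation (\ref{stieltjes}) holds for $0<\theta<\beta$ and shows that $\mu(\{\beta\})=C$. So $g(x)\sim Ce^{-\beta x}$.

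Let $D\ge0$, and let $t:=s-\theta_+\downarrow0$. Then
$$
y^2=|\Delta'(\theta_+)|\,t\,(1+O(t)),\qquad \omega(s)=\omega(\theta_+)+O(t).
$$
By Lemma \ref{density}, $\beta=\theta_+$. For each $\e>0$, the part of $\mu$ beyond $\theta_+ +\e$ contributes only $O(e^{-(\theta_+ +\e)x})$ to $g(x)$.

If $D=0$, then $\omega/y\to0$ and $\mu'(s)\sim Ct^{(\delta-1)/2}$. Therefore $g(x)\sim Ce^{-\beta x}x^{-(1+\delta)/2}$.

If $D>0$, then $\omega/y\to+\infty$. The Stirling formula $|\Gamma(\delta/2+i\tau)|^2\sim2\pi\tau^{\delta-1}e^{-\pi\tau}$ gives
$$
\mu'(s)\sim Ce^{-2l/\sqrt t},\qquad l:=\pi\omega(\theta_+)/|\Delta'(\theta_+)|^{1/2}.
$$
This is the Gamow factor known from the Coulomb wave equation, to which (\ref{ode}) reduces. Substituting $t=x^{-2/3}r$ we obtain
$$
g(x)\sim Ce^{-\beta x}x^{-2/3}\int_0^\infty\exp\{-x^{1/3}(r+2l/\sqrt r)\}dr .
$$
The function $r+2l/\sqrt r$ has a unique minimum. It is non-degenerate and equals $3l^{2/3}=c_*$. By the Laplace method, $g(x)\sim Ce^{-\beta x}x^{-5/6}\exp\{-c_*x^{1/3}\}$.

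In all three cases it remains to apply Theorem \ref{main}$(i)$ with $x=\ln u$. \fdem

\begin{thebibliography}{99}

\bibitem{AB} G. Alsmeyer, A. Behme, Tail behavior of Markov-modulated generalized Ornstein--Uhlenbeck processes, arXiv:2601.09314 (2026).

\bibitem{CP} Z. Chen, C.D. Passalidis, Asymptotics for a continuous-time risk model with multivariate strongly regularly varying claims and stochastic investment returns, arXiv:2611.18681 (2026).

\bibitem{Col} J.F. Collamore, Random recurrence equations and ruin in a Markov-dependent stochastic economic environment, Ann. Appl. Probab. 19 (2009) 1404--1458.

\bibitem{EK} A. Ellanskaya, Yu. Kabanov, On ruin probabilities with risky investments in a stock with stochastic volatility, Extremes 24 (2021); arXiv:2012.05083.

\bibitem{FrKP} A. Frolova, Yu. Kabanov, S. Pergamenshchikov, In the insurance business risky investments are dangerous, Finance Stoch. 6 (2002) 227--235.

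\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, Dirichlet Forms and Symmetric Markov Processes, 2nd ed., de Gruyter, 2011.

\bibitem{Goldie} C.M. Goldie, Implicit renewal theory and tails of solutions of random equations, Ann. Appl. Probab. 1 (1991) 126--166.

\bibitem{Heston} S.L. Heston, A closed-form solution for options with stochastic volatility with applications to bond and currency options, Rev. Financ. Stud. 6 (1993) 327--343.

\bibitem{IM} K. It\^o, H.P. McKean, Diffusion Processes and their Sample Paths, Springer, 1965.

\bibitem{KP2020} Yu. Kabanov, S. Pergamenshchikov, Ruin probabilities for a L\'evy-driven generalised Ornstein--Uhlenbeck process, Finance Stoch. 24 (2020) 39--69.

\bibitem{KP2022} Yu. Kabanov, S. Pergamenshchikov, On ruin probabilities with investments in a risky asset with a regime-switching price, Finance Stoch. 26 (2022) 877--897.

\bibitem{KPu} Yu. Kabanov, N. Pukhlyakov, Ruin probabilities with investments: smoothness, IDE and ODE, asymptotic behavior, arXiv preprint (2020).

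\bibitem{KR} M. Keller-Ressel, Moment explosions and long-term behavior of affine stochastic volatility models, Math. Finance 21 (2011) 73--98.

\bibitem{Kevei} P. Kevei, A note on the Kesten--Grincevi\v{c}ius--Goldie theorem, Electron. Commun. Probab. 21 (2016); arXiv:1512.07262.

\bibitem{Kor} D. Korshunov, A look at perpetuities via asymptotically homogeneous in space Markov chains, arXiv:1603.08410 (2016).

\bibitem{Kw} M. Kwa\'snicki, Boundary traces of shift-invariant diffusions in half-plane, Ann. Inst. H. Poincar\'e Probab. Statist. 59 (2023); arXiv:1912.00072.

\bibitem{LLS} O. Loukianov, D. Loukianova, S. Song, Spectral gaps and exponential integrability of hitting times for linear diffusions, Ann. Inst. H. Poincar\'e Probab. Statist. 47 (2011) 679--698.

\bibitem{DLMF} F.W.J. Olver et al. (eds.), NIST Handbook of Mathematical Functions, Cambridge University Press, 2010.

\bibitem{Paulsen} J. Paulsen, On Cram\'er-like asymptotics for risk processes with stochastic return on investments, Ann. Appl. Probab. 12 (2002) 1247--1260.

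\bibitem{Rogers} L.C.G. Rogers, Wiener--Hopf factorization of diffusions and L\'evy processes, Proc. London Math. Soc. 47 (1983) 177--191.

\bibitem{Roi} A. Roitershtein, One-dimensional linear recursions with Markov-dependent coefficients, Ann. Appl. Probab. 17 (2007) 572--608.

\bibitem{SV} J. Spielmann, L. Vostrikova, On the ruin problem with investment when the risky asset is a semimartingale, Teor. Veroyatnost. i Primenen. 65 (2020) 312--337.

\end{thebibliography}

\end{document}
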